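\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\End}{{\sf End}}
\DeclareMathOperator{\im}{{\sf im}}
\newcommand{\lt}{{\sf L}}
\newcommand{\id}{{\sf id}}
\newcommand{\REF}{{\rm REF}_{\mathcal L}}
\newcommand{\uREF}{{\rm uREF}_{\mathcal L}}
\newcommand{\FEAS}{{\rm FEAS}_{\mathbb Z,\mathbb R}}
\newcommand{\SDP}{{\rm SDP}}
\newcommand{\KER}{{\rm KER}}
\newcommand{\uKER}{{\rm uKER}}
\newcommand{\EXP}{{\rm EXP}}
\newcommand{\PSPACE}{{\rm PSPACE}}
\newcommand{\ER}{\exists\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Ortholattice identities and semidefinite feasibility]{On the
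complexity of identities of finite dimensional Hilbert lattices:
a correction via semidefinite feasibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A published theorem asserts that refuting identities in the subspace
ortholattices of finite dimensional Hilbert spaces is polynomial-time
equivalent to real feasibility, for terms as well as for circuits.
We show, without any complexity assumption, that this theorem is false,
and we give an elementary proof of the correct classification.
For terms, the problem is polynomial-time equivalent to semidefinite
feasibility. For circuits, it is complete for the class of languages
reducible to semidefinite feasibility in exponential time.
The second problem is strictly harder than the first.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal L$ be the class of subspace ortholattices $\lt(H)$, where
$H$ is a real or complex Hilbert space of finite dimension.
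The \emph{refutability problem} $\REF$ has two ortholattice terms as
input and asks whether they take different values under some assignment
in some member of $\mathcal L$. The problem $\uREF$ asks the same for
\emph{unnested terms}, that is, circuits. The problem $\FEAS$ asks
whether given integer polynomials have a common real zero, and $\ER$ is
the class of languages reducible to it in polynomial time (p-time).

Decidability of $\REF$ is due to Herrmann \cite{H10} and Harding
\cite{Har}. Herrmann and Ziegler \cite[Theorem 4.4]{HZ} placed the
problem in $\ER$. The main theorem of Herrmann
\cite[Theorem 20]{H} is the statement
\begin{quote}
(H)\quad $\REF$, $\uREF$, and $\FEAS$ are pairwise p-time equivalent.
\end{quote}
\emph{We give no simpler proof of {\rm (H)}, because {\rm (H)} is false.}
Instead, we determine the complexity of both refutability problems.
Write $\SDP$ for exact semidefinite feasibility.
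\begin{itemize}
\item $\REF$ is p-time equivalent to $\SDP$ (Theorem~\ref{terms}).
\item $\uREF$ is complete for the class of languages reducible to $\SDP$
in exponential time, and it has no p-time reduction to $\REF$
(Theorem~\ref{circuits}).
\end{itemize}
Thus, of the six reductions asserted by (H), one does not exist.
Three others do: from $\REF$ to $\FEAS$, from $\FEAS$ to $\uREF$, and
their composite. The remaining two cannot both exist, and each of them
would make $\ER$ closed under complement. This is shown in
Section~\ref{compare}, where we also locate two false steps in \cite{H}.

Several ingredients are known. Choosing one vector for each occurrence
of a variable is the idea behind the dimension bounds in \cite{H10,HZ};
what we add is that only the Gram matrix of these vectors matters.
Gram matrices, and relations imposed on words of bounded length applied
to a vector, are standard in noncommutative optimization \cite{NPA}.
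Kernel vectors of $*$-polynomials are studied in \cite{HMP}.
Frames and their coordinate rings are von Neumann's \cite{vN}.
Forcing them by terms follows Freese \cite{F} and \cite{HZ,H}, though we
need neither orthonormal frames nor the Spectral Theorem.
Subsection~\ref{succ} adapts the usual hardness arguments for linear
programming \cite{DLR} and for succinct problems \cite{PY}.

No result of \cite{H} is used. Apart from textbook facts on Turing
machines, among them the time hierarchy theorem, we rely on
$\ER\subseteq\PSPACE$ \cite{C} and, only in Corollary~\ref{rest}, on a
theorem of Ramana \cite{R}.

\section{Preliminaries}

\subsection{Terms and reductions}
As in \cite{H}, reductions are translations of instances computed by a
Turing machine. We write $A\le B$ if there is a p-time reduction of $A$
to $B$. Exponential time means time $2^{n^{O(1)}}$, and $\EXP$ is the
corresponding class.

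An \emph{unnested term} \cite[Subsection 2.1]{H} is a sequence of
equations $y=f(y_1,\dots,y_k)$ with a single output. Here $f$ is a
fundamental operation, $y$ is a new variable, and each $y_i$ is an input
or has been defined earlier. A value may be used repeatedly, so
unfolding an unnested term into a term may take exponential time.

Joins are written $+$ and meets $\cap$, the latter binding more strongly.
The subspaces of a complex Hilbert space form a sub-ortholattice of the
ortholattice of its real subspaces, taken with the real part of the inner
product. Hence real spaces suffice for refuting identities.
From now on, \emph{space} means finite dimensional real Hilbert space.

\subsection{Semidefinite feasibility}
An instance of $\SDP$ is a list of integer $N\times N$ matrices $A_j$,
with entries in binary. It is \emph{feasible} if some space contains
vectors $v_0,\dots,v_{N-1}$ such that
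\begin{equation}\label{sdp}
v_0\ne0\quad\text{and}\quad
\sum_{a,b}A_j(a,b)\ip{v_a}{v_b}\ge0\quad\text{for all }j.
\end{equation}
This is the usual problem of finding a positive semidefinite matrix
subject to rational affine constraints. Indeed, Gram matrices are exactly
the positive semidefinite ones, one may scale to $\|v_0\|=1$, and
constant terms can be multiplied by $\ip{v_0}{v_0}$ for a new vector
$v_0$. Gaussian elimination translates between this form and linear
matrix inequalities.

One may take the $v_a$ in $\mathbb R^N$, require $\|v_0\|^2=1$, and
equate each sum in \eqref{sdp} with the square of a new unknown. Thus
\begin{equation}\label{upper}
\SDP\le\FEAS\in\PSPACE\subseteq\EXP .
\end{equation}

\subsection{Kernels}
A \emph{$*$-ring term} is built with $0,1,+,-,\cdot,{}^*$ and evaluated
in $\End(K)$, for a space $K$, with ${}^*$ the adjoint. By Horner's
scheme, an integer is given by a term of length linear in its number of
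digits. The problem $\KER$ asks, for a $*$-ring term $p$, whether
$\ker p(\bar f)\ne0$ for some $K$ and some $\bar f$ in $\End(K)$.
The version for unnested terms is $\uKER$.
Since $\ker\sum_jp_j^*p_j=\bigcap_j\ker p_j$, we may as well ask for a
common nonzero kernel vector of several terms. Put
\[\sigma(y,z):=y-y^*+z^*z.\]

\begin{fact}\label{pos}
Let $u,u'\in K$ and $u\neq0$. Then $\ip{u'}{u}\ge0$ if and only if
$u'=\sigma(y,z)u$ for some $y,z\in\End(K)$.
\end{fact}
\begin{proof}
One has $\ip{\sigma(y,z)u}{u}=\|zu\|^2$. Conversely, if
$u'=\lambda u+w$ with $\lambda\ge0$ and $w\perp u$, take
$z=\sqrt\lambda\,\id$ and $y=\ip{\cdot}{u}\,w/\|u\|^2$.
Then $yu=w$ and $y^*u=0$.
\end{proof}

\subsection{Frames}
From five variables $\bar z=(z_1,z_2,z_3,z_{12},z_{13})$ form the
following terms, where $j=2,3$:
\begin{gather*}
a_1=z_1,\qquad a_2=z_2\cap a_1^\perp,\qquad
a_3=z_3\cap(a_1+a_2)^\perp,\\
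b_j=z_{1j}\cap(a_1+a_j),\qquad
c_j=b_j\cap(b_j\cap a_1+b_j\cap a_j)^\perp,\\
e_1=a_1\cap(c_2+a_2)\cap(c_3+a_3),\\
e_{1j}=c_j\cap(e_1+a_j),\qquad e_j=a_j\cap(e_1+e_{1j}),\\
e_{23}=(e_{12}+e_{13})\cap(e_2+e_3).
\end{gather*}
Consider any assignment in $\lt(H)$. The $a_i$ are pairwise orthogonal,
and $c_j\subseteq a_1+a_j$ meets both $a_1$ and $a_j$ in $0$.
So $c_j$ consists of the vectors $u-\vep_ju$, where $\vep_j$ is an
injective linear map from $a_1\cap(c_j+a_j)$ to $a_j$.
Put $K=e_1$, restrict $\vep_2,\vep_3$ to $K$, and put $\vep_1=\id$.
For $f\in\End(K)$ and $i\ne j$ let
\[\Gamma_{ij}(f)=\{\vep_iu-\vep_jfu\mid u\in K\}.\]
Then the $e_i=\vep_iK$ are pairwise orthogonal, and
$e_{ij}=\Gamma_{ij}(\id)=\Gamma_{ji}(\id)$ for $i<j$.
Every space $K$ arises in this way: take $H=K^3$, the three summands
for the $z_i$, and the corresponding $\Gamma_{1j}(\id)$ for the $z_{1j}$.

For a further variable $x$ put
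\[d=x\cap(e_1+e_2),\quad d'=d\cap(d\cap e_2)^\perp,\quad
\rho(x)=d'+e_1\cap(d'+e_2)^\perp .\]
Since $d'\cap e_2=0$, the subspace $d'$ consists of the $u-\vep_2fu$ for
a linear map $f:U\to K$, where $U\subseteq K$. The second summand of
$\rho(x)$ is $K\cap U^\perp$. Thus $\rho(x)=\Gamma_{12}(f)$, with $f$
extended by $0$ on $K\cap U^\perp$.
If $x$ is already of the form $\Gamma_{12}(f)$, then $\rho(x)=x$.

\subsection{Coordinate $*$-ring}
\begin{lemma}\label{coord}
$\KER\le\REF$ and $\uKER\le\uREF$.
\end{lemma}
\begin{proof}
Represent $f\in\End(K)$ by $\Gamma_{12}(f)$. We express each $*$-ring
operation by an ortholattice term in $\bar z$ and the arguments, in which
\emph{each argument occurs once}. Write $(u_1,u_2,u_3)$ for
$\sum_i\vep_iu_i$.

The constants $0$ and $1$ are represented by $e_1$ and $e_{12}$.
For distinct $i,j,k$,
\[\Gamma_{ik}(gf)=(\Gamma_{ij}(f)+\Gamma_{jk}(g))\cap(e_i+e_k).\]
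With $f$ or $g$ the identity, this changes one index at a time, and so
converts any $\Gamma_{ij}(f)$ into any $\Gamma_{kl}(f)$.
It also gives products.

Next, $(\Gamma_{12}(f)+e_3)\cap(\Gamma_{13}(g)+e_2)$ consists of the
$(u,-fu,-gu)$. Calling this subspace $M(f,g)$, we get sums and
differences from
\begin{align*}
\Gamma_{12}(f+g)&=(M(f,g)+e_{23})\cap(e_1+e_2),\\
\Gamma_{23}(-\id)&=(M(\id,\id)+e_1)\cap(e_2+e_3).
\end{align*}

For adjoints, let $h=\vep_2^*\vep_2$, an invertible element of $\End(K)$.
The vector $(w',w,0)$ is orthogonal to all $(u,-fu,0)$ if and only if
$w'=f^*hw$. Hence
\[\Gamma_{12}(f)^\perp\cap(e_1+e_2)=\Gamma_{21}(-f^*h).\]
For $f=\id$ the right hand side is
$\Gamma_{21}(-h)=\Gamma_{12}(-h^{-1})$. Now use $f^*=(-f^*h)(-h^{-1})$.

Given $p(\bar x)$, replace each operation by its term and each $x_i$ by
$\rho(x_i)$, and meet the result with $e_1$. This gives a term $\tilde p$
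of length linear in that of $p$. For unnested $p$, do the same equation
by equation. As $\Gamma_{12}(f)\cap e_1=\ker f$, every value of
$\tilde p$ is of the form $\ker p(\bar f)$ with $\bar f$ in some
$\End(K)$, and all $K$ and $\bar f$ occur. So $p$ is a positive instance
if and only if $\tilde p=0$ is refutable.
\end{proof}

\section{Complexity of refutability for terms}

\begin{theorem}\label{terms}
The problems $\REF$, $\KER$, and $\SDP$ are p-time equivalent.
\end{theorem}

\subsection{Outline}
By Lemma~\ref{coord}, it remains to show $\REF\le\SDP\le\KER$.
Both reductions follow a single nonzero vector through a term.

\subsection{Reducing $\REF$ to $\SDP$}\label{gram}
Terms $s,t$ take different values exactly when
$r=(s+t)\cap(s\cap t)^\perp$ is nonzero. By De Morgan's laws, write $r$
as a tree of joins and meets with leaves labelled $x_i$, $x_i^\perp$,
$0$, or $1$. Take an unknown vector $v_a$ for each node $a$, with $v_0$
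at the root. Require $v_0\ne0$ and
\begin{itemize}
\item $v_a=v_b+v_c$ if $a$ is the join of $b$ and $c$;
\item $v_a=v_b=v_c$ if $a$ is the meet of $b$ and $c$;
\item $v_a=0$ if $a$ is a leaf labelled $0$;
\item $\ip{v_a}{v_b}=0$ if $a,b$ are leaves labelled $x_i$ and
$x_i^\perp$, for the same $i$.
\end{itemize}
This is an instance of $\SDP$, because a linear equation $\ell=0$ between
vectors says $-\ip{\ell}{\ell}\ge0$.

If $r$ has a nonzero value, choose $v_0\ne0$ in it. Going down the tree,
choose each $v_a$ in the value of the subterm at $a$, decomposing at
joins and copying at meets. This solves the instance.

Conversely, given a solution, assign to $x_i$ the span of the vectors at
the leaves labelled $x_i$. The vectors at the leaves labelled
$x_i^\perp$ are orthogonal to this span. Going up the tree, each $v_a$
lies in the value of the subterm at $a$. So the value of $r$ contains
$v_0\neq0$.

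\subsection{Reducing $\SDP$ to $\KER$ and proof of
Theorem~\ref{terms}}
Given the $A_j$, put $x_0=1$, take variables $x_1,\dots,x_{N-1},y_j,z_j$,
and let
\[p_j=\sigma(y_j,z_j)-\sum_{a,b}A_j(a,b)\,x_b^*x_a .\]
Fix a vector $v\ne0$ and operators $x_a$, and put $v_a=x_av$.
By Fact~\ref{pos}, one can choose $y_j,z_j$ with $p_jv=0$ if and only if
the $j$th inequality in \eqref{sdp} holds. Any family of vectors with
$v_0\ne0$ is of the form $v_a=x_av_0$. Thus the $p_j$ can have a common
nonzero kernel vector if and only if the instance is feasible.\qed

\section{Preliminaries: Part II}

\subsection{Succinct instances}\label{succ}
Let $\EE$ be the class of languages reducible to $\SDP$ in exponential
time. Clearly $\EXP\subseteq\EE$.
A \emph{succinct instance} of $\SDP$ is a Boolean circuit computing, from
$j,a,b\in\{0,1\}^n$, the sign and binary digits of an integer
$A_j(a,b)$. It stands for \eqref{sdp} with $2^n$ vectors and $2^n$
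inequalities.

\begin{lemma}\label{tableau}
Each language in $\EE$ reduces in p-time to feasibility of succinct
instances.
\end{lemma}
\begin{proof}
Call an inequality \emph{short} if it has the form
$\pm\zeta\pm\zeta'\pm\zeta''\ge0$, where $\zeta,\zeta',\zeta''$ are inner
products of unknown vectors. Any instance can be converted in p-time into
one with short inequalities only. Indeed, the inner product of two new
vectors is an unrestricted real unknown, and $\zeta=\zeta'+\zeta''$ is a
pair of short inequalities. Such equations compute each sum in
\eqref{sdp} by doubling, addition, and subtraction. Finally,
$\zeta\ge0$ reads $\zeta+\zeta-\zeta\ge0$.

So let $w\mapsto I(w)$ be an exponential-time reduction to $\SDP$, where
$I(w)$ consists of short inequalities in $v_a$, $a<2^k$, and $k$ is a
polynomial in $|w|$. List all short inequalities in these vectors as
$L_c\ge0$, $c<2^{6k+3}$, the digits of $c$ giving the signs and indices.
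There is a deterministic one-tape machine which, on input $w$, halts
within exponential time with the symbol $1$ in cell $c$ exactly if
$L_c\ge0$ belongs to $I(w)$, and with its head outside these cells.

Include state and head position in the cell contents, and let the final
configuration persist. Choose $T=2^\ell$, with $\ell$ polynomial in
$|w|$, larger than the time and the tape needed, and number the cells
modulo $T$. The content of a cell is then a fixed function $\delta$ of
the contents of that cell and its two neighbours one step earlier.
Call $(t,i,s)$ \emph{true} if cell $i$ has content $s$ at time $t\le T$.
For each triple, true or not, take a new vector, and denote its squared
norm by $\gamma(t,i,s)$. Consider the instance given by $v_0\ne0$ and
\begin{align*}
\gamma(0,i,s)&\le0\qquad\text{for all true }(0,i,s),\\
\gamma(t+1,i,\delta(s,s',s''))&\le
\gamma(t,i-1,s)+\gamma(t,i,s')+\gamma(t,i+1,s''),\\
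L_c+\gamma(T,c,1)&\ge0,
\end{align*}
the last two lines for all $t<T$, $i,s,s',s''$, and $c$.

In a solution, $\gamma$ vanishes on true triples, by induction on $t$.
Hence the $v_a$ solve $I(w)$. Conversely, given a solution of $I(w)$,
let $\gamma$ be $0$ on true triples and $\max_c|L_c|$ on all others.
The first and third lines hold. So does the second, since the triple on
the left is true whenever the three on the right are.

Vectors and inequalities of the new instance are indexed by strings of
polynomial length; unused indices get coefficient $0$. Each coefficient
is computable in p-time from $w$ and the indices. Hence a Boolean circuit
for the coefficients can be constructed from $w$ in p-time.
\end{proof}

\subsection{Forcing relations on a subspace}
For a space $K$, let $K^{[m]}$ be the space of maps
$\varphi:\{0,1\}^m\to K$, an orthogonal sum of $2^m$ copies of $K$.
It carries self-adjoint \emph{standard operators} $P_i,X_i$,
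$1\le i\le m$. The operator $P_i$ multiplies $\varphi(\alpha)$ by
$\alpha_i$, and $X_i$ flips the $i$th bit of the argument.
They satisfy $r=0$ for each of the \emph{relators} $r$ in the list
\[P_i^2-P_i,\qquad X_i^2-1,\qquad X_iP_i+P_iX_i-X_i,\qquad gg'-g'g,\]
where $g\in\{P_i,X_i\}$, $g'\in\{P_l,X_l\}$, and $i\ne l$.

\begin{lemma}\label{force}
Let $P_i,X_i$ be any self-adjoint operators on a space $H$, and let
$\psi\in H$. Assume $rw\psi=0$ for all relators $r$ and all words $w$ of
length at most $2m$ in these operators. Then $\psi$ lies in an invariant
subspace $W$ which is isometric to some $K^{[m]}$, with the $P_i,X_i$
acting as the standard operators.
\end{lemma}
\begin{proof}
Let $W$ be spanned by the $w\psi$ with $|w|\le2m$. Order the letters by
$P_1<X_1<\dots<P_m<X_m$. If two adjacent letters of a word are not
strictly increasing, a relator rewrites the word as a combination of
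words which are shorter, or of equal length with fewer inversions.
For words of length at most $2m+1$ applied to $\psi$, these steps are
valid by hypothesis. They end with strictly increasing words, which have
length at most $2m$. So $W$ is invariant. All relators vanish on $W$,
again by hypothesis.

On $W$, the $P_i$ are commuting orthogonal projections. Thus $W$ is the
orthogonal sum of the subspaces $W_\alpha$ on which $P_i=\alpha_i$ for
all $i$. The $X_i$ are commuting isometric involutions of $W$, and
$X^\alpha=\prod_iX_i^{\alpha_i}$ maps $K:=W_0$ onto $W_\alpha$.
The required isometry is
$\varphi\mapsto\sum_\alpha X^\alpha\varphi(\alpha)$.
\end{proof}

\section{Complexity of refutability for unnested terms}

\begin{theorem}\label{circuits}
\begin{enumerate}
\item $\uREF$ and $\uKER$ are complete for $\EE$ under p-time reductions.
\item There is no p-time reduction of $\uREF$ to $\REF$.
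In particular, {\rm (H)} is false.
\end{enumerate}
\end{theorem}

\subsection{Outline}
Reuse of values lets an unnested term of polynomial length impose the
exponentially many conditions of Lemma~\ref{force}. On the resulting
space $K^{[m]}$, one application of $\sigma$ tests all inequalities of a
succinct instance. This gives (i), and (ii) follows by padding.

\subsection{Reducing succinct instances to $\uKER$}\label{big}
Let a succinct instance be given. Put $m=3n$ and write
$\alpha\in\{0,1\}^m$ in three blocks as $(j,a,b)$. Take variables
$x,y,z,\xi_i,\eta_i$, and put $P_i=\xi_i+\xi_i^*$ and
$X_i=\eta_i+\eta_i^*$. These terms range over all self-adjoint operators.
The following unnested terms are all constructed in p-time.

\smallskip\noindent\emph{Relations.}
With $r$ ranging over the relators and $g$ over the $P_i,X_i$, put
\[R_0=\sum_rr^*r,\qquad R_{k+1}=R_k+\sum_ggR_kg\qquad(k<2m).\]
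By induction, $R_k$ is positive semidefinite, and its kernel consists of
the $\psi$ with $rw\psi=0$ for all $r$ and all words $w$ of length at
most $k$.

\smallskip\noindent\emph{Coefficients.}
In a Boolean circuit with inputs $\alpha_i$, replace $\alpha_i$ by $P_i$,
conjunction by product, and negation by subtraction from $1$.
On $K^{[m]}$, the result multiplies $\varphi(\alpha)$ by the output bit.
Taking integer combinations, we get an unnested term $D$ which multiplies
$\varphi(j,a,b)$ by $A_j(a,b)$. Likewise, we get $E$ and $F$ which
multiply it by the truth values of $a=b$ and $a=0$, respectively.

For $l=1,2,3$, let $S_l=\prod_i(1+X_i)$, with $i$ ranging over the $l$th
block. On $K^{[m]}$, this operator sums over the $l$th argument.
Given $\psi\in K^{[m]}$, put
\[v_a=\sum_{j,b}\psi(j,a,b),\qquad u=S_1S_3\psi,\qquad u'=DS_2Eu .\]
Then $u(j,a,b)=v_a$ and $u'(j,a,b)=A_j(a,b)v_b$. Write $\varphi_j$ for
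the orthogonal projection of $\varphi$ onto the summand of maps supported
where the first block equals $j$. We obtain
\begin{equation}\label{form}
\ip{u'}{u_j}=\ip{u'_j}{u_j}=\sum_{a,b}A_j(a,b)\ip{v_a}{v_b}.
\end{equation}

\smallskip\noindent\emph{Inequalities.}
Put $Y_0=\sigma(y,z)$ and, for $i=1,\dots,n$,
\[Y_i=P_iY_{i-1}P_i+(1-P_i)Y_{i-1}(1-P_i).\]
Let $W=K^{[m]}$ be a subspace as in Lemma~\ref{force}. Since the $P_i$
are self-adjoint and preserve $W$, expanding the recursion gives
\begin{equation}\label{pinch}
\ip{Y_n\varphi}{\varphi'}=\sum_j\ip{Y_0\varphi_j}{\varphi'_j}
\qquad(\varphi,\varphi'\in W).
\end{equation}
This does not require $Y_0$ to preserve $W$.

\begin{proposition}\label{key}
The succinct instance is feasible if and only if, under some assignment
in some $\End(H)$, the unnested terms
\[p_1=R_{2m}\,x,\qquad p_2=1-FS_1S_3\,x,\qquad
p_3=(Y_n-DS_2E)S_1S_3\,x\]
have a common nonzero kernel vector. Any such $H$ has dimension at least
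$2^m$.
\end{proposition}
\begin{proof}
Let $v\ne0$ be a common kernel vector, and put $\psi=xv$. As $p_1v=0$,
Lemma~\ref{force} gives $\psi\in W=K^{[m]}$. Define $v_a,u,u'$ from
$\psi$ as above. From $p_2v=0$ we get $v=Fu$. So $v_0\ne0$, and in
particular $\dim H\ge2^m$. From $p_3v=0$ we get $u'=Y_nu$.
By \eqref{pinch},
\[\ip{u'}{u_j}=\ip{Y_0u_j}{u_j}=\|zu_j\|^2\ge0\]
for all $j$. By \eqref{form}, the $v_a$ solve the instance.

Conversely, let $v_a\in K$ be a solution. Take $H=K^{[m]}$ with the
standard operators, so that $R_{2m}=0$. Let $\psi(0,a,0)=v_a$, and let
$\psi$ vanish elsewhere. Define $u,u'$ as above. Since $v_0\ne0$, the
vector $v=Fu$ and all $u_j$ are nonzero. Choose $x$ with $xv=\psi$.
Then $p_1v=p_2v=0$. By \eqref{form} and Fact~\ref{pos}, we can choose
$y,z$ on each summand $j$ separately so that $Y_0u_j=u'_j$.
Then $Y_0$ commutes with $P_1,\dots,P_n$, whence $Y_n=Y_0$ and $p_3v=0$.
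\end{proof}

\subsection{Proof of Theorem~\ref{circuits}}
Unfolding and Subsection~\ref{gram} give $\uREF\in\EE$.
By Lemma~\ref{tableau} and Proposition~\ref{key}, every language in $\EE$
reduces in p-time to $\uKER$. Since $\uKER\le\uREF$ by
Lemma~\ref{coord}, this proves (i).

Suppose $\uREF\le\REF$. By (i) and Theorem~\ref{terms},
\begin{equation}\label{collapse}
B\le\SDP\qquad\text{for all }B\in\EE.
\end{equation}
By the time hierarchy theorem, there is a language $B\notin\EXP$
decidable in time $2^{2^n}$. Pad each word $w$ of $B$ with $2^{|w|}$
copies of a new symbol. The padded language lies in $\EXP\subseteq\EE$,
so it reduces in p-time to $\SDP$ by \eqref{collapse}. Padding followed
by this reduction shows $B\in\EE$. Applying \eqref{collapse} once more,
we get $B\le\SDP$. Then $B\in\EXP$ by \eqref{upper}, a contradiction.\qed

\section{Comparison with real feasibility}\label{compare}

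\subsection{The remaining reductions}
Ramana \cite{R} proved the following. From a linear matrix inequality
with rational coefficients, one can construct in p-time another one which
is feasible if and only if the first is infeasible. Thus the complement
of $\SDP$ reduces in p-time to $\SDP$.

\begin{corollary}\label{rest}
\begin{enumerate}
\item $\REF\le\FEAS\le\uREF$, and at least one of these two reductions
cannot be reversed.
\item $\FEAS\le\REF$ holds if and only if $\SDP$ is $\ER$-complete.
In that case, $\ER$ is closed under complement.
\item If $\uREF\le\FEAS$, then $\ER=\PSPACE=\EXP$.
\end{enumerate}
\end{corollary}
\begin{proof}
Items (i) and (iii) follow from Theorems~\ref{terms} and \ref{circuits},
together with \eqref{upper} and $\EXP\subseteq\EE$. The equivalence in
(ii) follows from Theorem~\ref{terms} and \eqref{upper}. If it applies,
the complement of any language in $\ER$ reduces to the complement of
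$\SDP$, hence to $\SDP\in\ER$.
\end{proof}

Suppose one weakens (H) by omitting $\uREF$, or by forbidding reuse of
values in unnested terms. What is left is equivalent to
$\ER$-completeness of semidefinite feasibility. We neither prove nor
refute that statement; it is an open problem.

\subsection{Two steps in the earlier argument}
The reduction of $\FEAS$ to $\REF$ in \cite[Subsection 6.3]{H} starts
from arbitrary operators $f_i$. It forms the common kernel $U$ of all
commutators of the $f_i$ and their adjoints, and lets $\hat f_i$ be $f_i$
on $U$ and $0$ on $U^\perp$. It then needs the operators
$\frac12(\hat f_i+\hat f_i^*)$ to commute. But $U$ need not be invariant.
With the matrix units $E_{ij}$ on $\mathbb R^3$, take
\[f_1=E_{12}+E_{21},\qquad f_2=E_{23}+E_{32}.\]
Their commutator is $E_{13}-E_{31}$, so $U$ is the second coordinate
axis. Hence $\hat f_1=E_{12}$ and $\hat f_2=E_{32}$, and the operators
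$\frac12(\hat f_i+\hat f_i^*)=\frac12f_i$ do not commute.

The reduction of $\uREF$ to $\FEAS$ rests on \cite[Lemma 14]{H}, which
would bound the dimension needed for a refutation by the length of the
unnested term. Apply Proposition~\ref{key} and Lemma~\ref{coord} to the
succinct instance with all $A_j=0$. This gives a refutable identity whose
unnested form has length polynomial in $n$, but which holds in every
$\lt(H)$ with $\dim H<2^{3n}$. So no polynomial bound exists.

Finally, \cite[Theorem 31]{H}, on endomorphism $*$-rings with
pseudo-inversion, contains (H) and therefore also fails as stated.

\end{document}
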